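\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\renewcommand{\labelenumi}{\rm(\arabic{enumi})}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Op}{\mathcal O^{\bullet}}
\newcommand{\CF}{\mathcal C}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\title{Classifying definable sets and their rings of continuous functions over a $p$-adically closed field}
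\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\cK$ be a $P$-minimal structure with definable Skolem functions on a field $K$ with valuation ring $\cO$, for instance $\QQ_p$ with its semi-algebraic or subanalytic sets. We classify all definable sets up to definable homeomorphism. The invariant is a finite labelled poset, and we determine which ones occur. In particular a locally closed set of pure dimension $d\geq1$ is definably homeomorphic to $\cO^d$ or to $K^d$. The semi-algebraic case solves a problem of Darni\`ere. We deduce that the definable homeomorphism type of a set $X$ is determined by a single first order sentence about the ring $\CF(X)$ of continuous definable functions on $X$.
\end{abstract}

\tableofcontents

\section{Introduction}

We classify $p$-adic definable sets up to definable homeomorphism, and their rings of continuous definable functions up to isomorphism and up to elementary equivalence. We start with the background and give precise statements afterwards.

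Let $X\subseteq K^m$ be definable in a structure on a topological field $K$, and let $\CF(X)$ be the ring of continuous definable functions $X\to K$. In real and in $p$-adic semi-algebraic geometry the $K$-algebra $\CF(X)$ encodes the definable homeomorphism type of $X$. Darni\`ere and Tressl \cite{DT} showed that its first order theory is strong: in the $p$-adic case $\CF(X)$ interprets $\ZZ$ whenever $X$ is infinite. This leaves two basic questions. Which homeomorphism types, and hence which rings, are there? How much of the homeomorphism type does the theory of the ring see?

Without definability the first question is easy for compact subsets of $\QQ_p^m$ with no isolated point, since the non-empty ones are all Cantor sets. Without continuity it was answered by Cluckers \cite{Cl01}: two infinite semi-algebraic sets are in semi-algebraic bijection just if they have the same dimension. For maps that are both semi-algebraic and continuous, Darni\`ere proved a triangulation theorem and posed the classification as an open problem \cite[Problem~2]{Da1}. In \cite{Da2} he obtained a classification over countable fields up to the weaker ``pre-algebraic'' homeomorphisms, which do not distinguish $K$ from its valuation ring. We answer both questions for arbitrary definable sets. Triangulation is not used.

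\medskip\noindent
\textbf{Hypotheses and main results.}

\medskip\noindent
Let $K$ be a $p$-adically closed field, that is, a field elementarily equivalent to a finite extension of $\QQ_p$, and let $\cO$ be its valuation ring. We fix a $P$-minimal expansion $\cK$ of $K$ in the sense of \cite{HM} and assume the following.
\begin{description}
\item[(Sk)] Every definable surjection has a definable section.
\end{description}
Parameters are allowed, so both hypotheses pass to elementary extensions. They hold for the semi-algebraic structure on $K$ \cite{PR,vdD} and for the subanalytic structure on $\QQ_p$ \cite{DvD,DHM}. We call a definable set \emph{compact} if it is closed and bounded.

In Section~\ref{se:class} we give every definable set $X$ a canonical finite stratification. Its \emph{diagram} $\Delta(X)$ records the dimensions of the strata and their incidences. It also records which strata have compact closure in $X$, and where these closures fail to be locally compact. A short list of axioms, in which $K$ and $p$ play no role, defines the \emph{reduced diagrams} (Definition~\ref{de:diagram}).

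\begin{main}\label{A}
The assignment $X\mapsto\Delta(X)$ is a bijection from definable sets up to definable homeomorphism onto reduced diagrams up to isomorphism. Every definable set is definably homeomorphic to a finite union of products of the sets $\{0\}$, $\{1\}$ and $\cO\setminus\{0\}$.
\end{main}

Thus the homeomorphism problem for $p$-adic semi-algebraic sets is decidable (Corollary~\ref{co:cons}), unlike the one for real polyhedra \cite{Ma}. The next statement shows how few invariants there are: neither singularities nor knotting produce any.

\begin{main}\label{B}
\leavevmode
\begin{enumerate}
\item A locally closed definable set of pure dimension $d\geq1$ is definably homeomorphic to $\cO^d$ if it is compact, and to $K^d$ otherwise.
\item Every definable homeomorphism between closed nowhere dense definable subsets of $K^d$ extends to a definable homeomorphism of $K^d$.
\end{enumerate}
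\end{main}

Both theorems rest on a general extension theorem (Theorem~\ref{th:ext}), a definable counterpart of the theorem of Knaster and Reichbach on the Cantor set \cite{KR}. The infinite back-and-forth constructions of general topology are not available. We show instead that each of the two sets absorbs the other, in the manner of Pe{\l}czy\'nski's decomposition method \cite{Pe}.

Finally we combine Theorem~\ref{A} with the definition of arithmetic in \cite{DT}.

\begin{main}\label{C}
For every definable set $X$ there is a sentence $\sigma_X$ in the language of rings such that, for every definable set $Y$, the following are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are definably homeomorphic.
\item $\CF(X)$ and $\CF(Y)$ are isomorphic $K$-algebras.
\item $\CF(X)$ and $\CF(Y)$ are elementarily equivalent rings.
\item $\CF(Y)\models\sigma_X$.
\end{enumerate}
\end{main}

\section{Notation and $P$-minimal background}

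From now on sets, maps, families and homeomorphisms are definable with parameters, and partitions and covers are finite. We write $X\cong Y$ if $X$ and $Y$ are homeomorphic, $X\sqcup Y$ for the topological sum, and $nX$ for the sum of $n$ copies of $X$.

The valuation is written multiplicatively as $|x|$, with $\|x\|=\max_i|x_i|$ on $K^m$. Balls are the clopen sets $B(a,r)=\{x:\|x-a\|\leq r\}$ with $r\in|K^\times|$. We fix a uniformizer $\pi$, put $\Op=\cO\setminus\{0\}$, and let $P_n$ be the group of non-zero $n$-th powers. It is open and of finite index in $K^\times$.

The \textbf{frontier} of $X\subseteq K^m$ is $\partial X=\ov X\setminus X$, and $X$ is locally closed just if $\partial X$ is closed. A non-empty set has \textbf{pure dimension} $d$ if all its non-empty open subsets have dimension $d$. A \textbf{cell} of dimension $e$ is, up to a permutation of the coordinates, the graph of a continuous map on a non-empty open subset of $K^e$. We use the following known facts.
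\begin{description}
\item[(Dim)] Dimension is preserved by bijections and is definable in families, and $\dim(X\cup Y)=\max(\dim X,\dim Y)$. If all fibres of a surjection $X\to Y$ have dimension $k$, then $\dim X=\dim Y+k$. Sets of dimension $0$ are finite, and $X\subseteq K^m$ has dimension $m$ just if it has interior. If $X\neq\emptyset$ then $\dim\partial X<\dim X$. See \cite{HM,CDL}.
\item[(Cell)] The domain of any map has a partition into cells on which the map is continuous \cite[Theorem~3.2]{CDL}.
\item[(Line)] A bounded subset of $K$ has a partition into points and translates of sets $\{t\in\lambda P_n:|b|<|t|\leq|a|\}$ with $\lambda,a\in K^\times$ and $b\in K$. This is $P$-minimality combined with \cite{De}.
\item[(Z)] The structure induced on $|K^\times|$ is that of a pure $\ZZ$-group \cite{Cl03}. So a non-empty subset bounded above (below) has a greatest (least) element, and functions are piecewise linear in additive notation.
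\item[(Nest)] A family $(A_r)_{r\in|K^\times|}$ of non-empty compact subsets of $K$, with $A_r\subseteq A_s$ for $r\leq s$, has non-empty intersection \cite[Theorem~A]{CD}.
\end{description}

Put $\dist(x,Z)=\min_{z\in Z}\|x-z\|$ for $x\notin\ov Z$, which exists by (Z), and $\dist(x,Z)=0$ for $x\in\ov Z$. By convention $\dist(x,\emptyset)=1$. Note that $\|y-x\|<\dist(x,Z)$ implies $\dist(y,Z)=\dist(x,Z)$.

\begin{remark}\label{re:top}
Let $Z$ have dimension at most $e$ and be partitioned into cells. The points of a cell $N$ that are not interior to $N$ in $Z$ lie in $\partial(Z\setminus N)$, which has dimension $<e$. So, apart from a set of dimension $<e$, $Z$ is the union of the interiors in $Z$ of the cells of dimension $e$. These interiors are again cells.
\end{remark}

\begin{property}\label{py:compact}
\leavevmode
\begin{enumerate}
\item Continuous images of compact sets are compact. Hence a continuous bijection with compact domain is a homeomorphism.
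\item If $X,Y$ are compact, $a\in X$ and $b\in Y$, then every homeomorphism $X\setminus\{a\}\to Y\setminus\{b\}$ extends to a homeomorphism $X\to Y$.
\item The set $\rho(X)=X\cap\ov{\partial X}$ consists of the points with no compact neighbourhood in $X$. So $\rho$ and local closedness are preserved by homeomorphisms.
\end{enumerate}
\end{property}

\begin{proof}
(1) We first extend (Nest) to $K^m$ by induction on $m$. Let $a$ lie in the closure of the first projection of every $A_r$. Let $b\in K^{m-1}$ lie in the closure of $\{y:\exists x\in B(a,r),\ (x,y)\in A_r\}$ for every $r$. Then $A_r$ meets $B((a,b),r)$ for all $r$, so $(a,b)\in\bigcap_rA_r$.

Now let $f$ be continuous on a compact set $X$. The family $\{\|f\|\geq1/r\}$ shows that $f(X)$ is bounded. The families $\{\|f-c\|\leq r\}$ with $c\in\ov{f(X)}$ show that it is closed.

(2) The complement in $Y$ of a ball around $b$ has a compact, hence closed, preimage. So the extension is continuous at $a$.

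(3) For a ball $B$, the set $B\cap X$ is compact just if $B$ misses $\partial X$. Moreover $X$ is locally closed just if $\rho(X)=\emptyset$.
\end{proof}

\section{Basic properties of families}

Semi-algebraic retractions onto closed sets are known, see \cite{Da1,CM}; related tools in residue characteristic $0$ are in \cite{No}. We include short proofs for our setting.

\begin{lemma}\label{le:select}
Let $X\subseteq K^m$.
\begin{enumerate}
\item Every open cover of $X$ is refined by a partition into clopen sets.
\item If $(E_x)_{x\in X}$ is a locally constant family of non-empty sets, there is a continuous map $s$ on $X$ with $s(x)\in E_x$.
\item Every closed subset $Z$ of $X$ is the zero set of a continuous function $\delta_Z$ with $|\delta_Z|=\min(1,\dist(\cdot,Z))$. If $Z\neq\emptyset$, it is a retract of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given the cover $(U_i)$, put $d_i(x)=\dist(x,X\setminus U_i)$ and $d(x)=\max_id_i(x)>0$. Assign to $x$ the least $i$ with $d_i(x)=d(x)$. Then $x\in U_i$, and every $y\in X$ with $\|y-x\|<d(x)$ gets the same index.

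(2) By (Sk) and (Cell) there is a selection $s_0$ that is continuous on each cell of a partition of $X$. If such a cell $N$ is the graph of $\sigma$ over $D\subseteq K^e$, then $r(t,y)=(t,\sigma(t))$ retracts the open subset $X\cap(D\times K^{m-e})$ of $X$ onto $N$. The set of $x$ with $E_{r(x)}=E_x$ is open and contains $N$, and $s_0\circ r$ is a continuous selection on it. Now apply (1).

(3) On $X\setminus Z$ use (2) to select $\delta_Z(x)$, and a point $r(x)\in Z\cap B(x,\dist(x,Z))$. These maps extend continuously to $Z$ by $0$ and by the identity.
\end{proof}

For $A\subseteq K^e\times K^m$ we write $A_t$ for the fibre over $t$, and $A|_D=A\cap(D\times K^m)$. ``Almost all $t$'' means all $t$ outside a set of dimension $<e$.

\begin{lemma}\label{le:generic}
Let $A\subseteq K^e\times K^m$.
\begin{enumerate}
\item If $A$ has pure dimension $d$, then almost all $A_t$ are empty or of pure dimension $d-e$.
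\item If $f:A\to K^n$ is continuous on each fibre, then for almost all $t$ it is continuous at every point of $\{t\}\times A_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that for every $t$ in a set of dimension $e$ there are balls with a given definable property. Then the same balls work for all $t$ in some ball $B\subseteq K^e$. Indeed, by (Sk) and (Cell), their centres and representatives of their radii can be chosen continuously on an open set.

(1) By (Dim), $\dim A_t\leq d-e$ for almost all $t$. If the assertion fails, we get balls $B,B'$ with $0\leq\dim(A_t\cap B')<d-e$ for all $t\in B$. Then $A\cap(B\times B')$ is a non-empty open subset of $A$ of dimension $<d$, which is impossible.

(2) If $f$ is discontinuous at $(t,y)$, there is a ball $B''$ around $f(t,y)$ whose preimage is not a neighbourhood of $(t,y)$ in $A$. There is also a ball $B'$ around $y$ with $f(\{t\}\times(A_t\cap B'))\subseteq B''$. If the assertion fails, the same $B',B''$ work for all $t$ in a ball $B$. But then $f^{-1}(B'')$ contains $A\cap(B\times B')$, a contradiction.
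\end{proof}

The next argument follows the usual proof of Hardt's theorem by passing to a larger field, as in \cite[Chapter~9]{BCR}.

\begin{proposition}\label{pr:trivial}
Let $k\geq1$. Assume that in every elementary extension of $\cK$ all compact sets of pure dimension $k$ are homeomorphic to $\cO^k$. Let $A\subseteq K^e\times K^m$ have pure dimension $e+k$ and compact fibres, and let $\sigma:D\to K^m$ be a map with $\sigma(t)\in A_t$. Then there are an open set $D_0\subseteq K^e$ contained in $D$, with $\dim(D\setminus D_0)<e$, and a homeomorphism
\[
\varphi:D_0\times\cO^k\to A|_{D_0}
\]
over $D_0$ such that $\varphi(t,0)=(t,\sigma(t))$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:generic}(1) we may assume that all fibres over $D$ are compact of pure dimension $k$. This persists in elementary extensions, where the fibres are therefore homeomorphic to $\cO^k$. By the compactness theorem finitely many formulas, with varying parameters, define such homeomorphisms for all fibres. Choosing the parameters by (Sk) gives a bijection $\varphi:D\times\cO^k\to A|_D$ over $D$ which is a homeomorphism on each fibre. Composing with translations of $\cO^k$ we arrange $\varphi(t,0)=(t,\sigma(t))$. Apply Lemma~\ref{le:generic}(2) to $\varphi$ and $\varphi^{-1}$, discard the exceptional $t$, and let $D_0$ be the interior of the rest.
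\end{proof}

\section{Uniqueness of compact sets of pure dimension}

A \textbf{sector} is the intersection of a ball $a\cO$ with a non-empty union of cosets of some $P_n$. By (Line), for every $D\subseteq K$ the set $D\cap a\Op$ is empty or a sector once $a$ is small enough. The use of power maps in the next proof goes back to \cite{CH,Cl01}.

\begin{lemma}\label{le:sector}
Every sector is homeomorphic to $\Op$. Moreover $2\Op\cong\Op$ and $2\cO\cong\cO$, where $2$ refers to topological sums.
\end{lemma}

\begin{proof}
Let $w$ be the number of roots of unity in $K$. Put $H_n=P_n\cap\cO$ and $H=H_w$. The group $P_w$ is torsion free. So $x\mapsto x^k$ is a continuous bijection between the compact sets $H\cup\{0\}$ and $H_{wk}\cup\{0\}$, and $H\cong H_{wk}$. A set $\lambda P_{wk}\cap a\cO$ equals $\mu H_{wk}$, where $\mu$ is any of its elements of maximal absolute value. Hence every sector is homeomorphic to $jH$ for some $j\geq1$.

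The same argument gives $H\cong i_kH$ with $i_k=[P_w:P_{wk}]$. The valuation maps $P_w/P_{wk}$ onto a group of order $k$, so $k$ divides $i_k$. Let $r=i_2-1\geq1$. From $H\cong(1+r)H$ we get $jH\cong(j+r)H$ for all $j\geq1$. As $r$ divides $i_r$, it follows that $H\cong i_rH\cong rH$, and then $2H\cong(r+1)H\cong H$. Since $\Op$ is a sector, this proves the first two assertions.

Let $E=\cO\cap P_w(1+\pi\cO)$. The order of the multiplicative group of the residue field divides $w$, so the sector $E$ is the disjoint union of $1+\pi\cO$ and $\pi^wE$. Thus $\Op\cong\cO\sqcup\Op$, and Property~\ref{py:compact}(2) gives $\cO\cong\cO\sqcup\cO$.
\end{proof}

\begin{lemma}\label{le:curve}
Every compact set $X$ of pure dimension $1$ is homeomorphic to $\cO$.
\end{lemma}

\begin{proof}
By Remark~\ref{re:top}, removing a non-empty finite set $F$ from $X$ leaves a topological sum of sets homeomorphic to bounded open subsets of $K$. Enlarging $F$, we may assume by (Line) that the summands have the form $C=\{t\in\lambda P_n:|b|<|t|\leq|a|\}$. If $b=0$ then $C$ is a sector. If $b\neq0$ then $C$ is compact and is the difference of two nested sectors, so $C\sqcup\Op\cong\Op$. The first case occurs because $X\setminus F$ is not compact. Hence there is a homeomorphism $h:X\setminus F\to\Op$.

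Partition $X$ into clopen sets $W_z$, for $z\in F$, with $W_z\cap F=\{z\}$. For $c\in\Op$ let $W'_z$ be $W_z$ minus the compact open set $h^{-1}(\cO\setminus c\cO)$. If $c$ is small, then $h(W'_z\setminus\{z\})=h(W_z\setminus\{z\})\cap c\cO$ is a sector for each $z$. So $W'_z\cong\cO$ by Property~\ref{py:compact}(2). By Lemma~\ref{le:sector} the union of the $W'_z$ is homeomorphic to $c\cO$. Its complement in $X$ is homeomorphic to $\cO\setminus c\cO$.
\end{proof}

\begin{theorem}\label{th:cube}
Let $X\subseteq K^m$ be compact of pure dimension $d\geq1$ and let $a\in X$. There is a homeomorphism $X\to\cO^d$ sending $a$ to $0$.
\end{theorem}

\begin{proof}
Translations take care of $a$. We use induction on $d$, for all structures $\cK$ at once. By Lemma~\ref{le:curve} we may assume $d\geq2$. Proposition~\ref{pr:trivial} with $e=1$ and a section given by (Sk) yields the following.

\smallskip\noindent
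$(*)$ \emph{Let $A$ have pure dimension $d$ and compact fibres along some coordinate. Then there are a finite set $F\subseteq K$ and an open set $D\subseteq K$ such that $A|_{K\setminus F}$ is homeomorphic to $D\times\cO^{d-1}$ over $K$.}

\smallskip\noindent
\emph{Claim 1. Every non-empty compact open set $V\subseteq K^d$ is homeomorphic to $\cO^d$.}

By Property~\ref{py:compact}(1), $|\delta_{K^d\setminus V}|$ is bounded away from $0$ on $V$. So $V$ is a union of balls of one radius $r$. Apply $(*)$ to $V$ and the first coordinate, and let $B_1,\dots,B_s$ be the balls of radius $r$ in $K$ that meet $F$. Over $B_j$ the set $V$ is a product $B_j\times V_j$ with $V_j$ compact and open in $K^{d-1}$. The rest of $V$ is homeomorphic to $D'\times\cO^{d-1}$, where its projection $D'$ is compact and open in $K$. By induction each of these parts is empty or homeomorphic to $\cO^d$. Finally $\cO^d\sqcup\cO^d\cong\cO^d$ by Lemma~\ref{le:sector}.

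\smallskip\noindent
\emph{Claim 2. Every point of $X$ has an open neighbourhood homeomorphic to $\cO^d$.}

We may assume that the point is $0$. Let $X_i$ be the set of $x\in X\setminus\{0\}$ for which $i$ is the least index with $|x_i|=\|x\|$. These sets form a clopen partition of $X\setminus\{0\}$, and $X_i$ has compact fibres along the $i$-th coordinate. Let $D_i$ be given by $(*)$ for each non-empty $X_i$. For small $c$ we obtain
\[
\{x\in X:0<\|x\|\leq|c|\}\ \cong\ \bigsqcup_i\,(D_i\cap c\Op)\times\cO^{d-1}\ \cong\ \Op\times\cO^{d-1}.
\]
The last step uses Lemma~\ref{le:sector} and the fact that $0$ is not isolated in $X$. The same computation applies to $\cO^d$ in place of $X$. So $X\cap c\cO^d\cong c\cO^d$ by Property~\ref{py:compact}(2).

\smallskip
Now apply $(*)$ to $X$ and each coordinate, obtaining finite sets $F_1,\dots,F_m$. The open sets $\{x\in X:x_i\notin F_i\}$ are homeomorphic to open subsets of $K^d$, and they cover all but finitely many points of $X$. Claim~2 provides such charts at the remaining points. By Lemma~\ref{le:select}(1), $X$ is a topological sum of sets homeomorphic to compact open subsets of $K^d$. Claim~1 and $\cO^d\sqcup\cO^d\cong\cO^d$ finish the proof.
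\end{proof}

\section{Extending homeomorphisms using horns}

Fix $d\geq1$. We identify $K^m$ with $K^m\times\{0\}\subseteq K^{m+n}$. A \textbf{piece} is a bounded locally closed set that is empty or of pure dimension $d$. For pieces $U,V\subseteq K^m$ we write $U\approx V$ if $\partial U=\partial V$ and some homeomorphism $\ov U\to\ov V$ is the identity on this frontier. We put
\[
U\oplus V=\{(x,\delta_{\partial U}(x),0):x\in U\}\cup\{(x,0,\delta_{\partial V}(x)):x\in V\}.
\]
This is a piece with frontier $\partial U\cup\partial V$. Its closure consists of copies of $\ov U$ and $\ov V$ glued along $\partial U\cap\partial V$. Continuous maps glue over finite closed covers, so $\oplus$ is a well defined, commutative and associative operation on $\approx$-classes. For the same reason $U\approx T\oplus(U\setminus T)$ whenever $T$ is clopen in $U$.

We say that $U$ \textbf{absorbs} $V$ if $U\oplus V\approx U$. This holds as soon as a clopen subset of $U$ absorbs $V$. If $U$ absorbs two pieces, it absorbs their sum.

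In the semi-algebraic case the next lemma is a form of the Splitting Theorem of \cite{Da1}.

\begin{lemma}\label{le:split}
Let $U$ be a piece and let $Z\subseteq\partial U$ be closed and non-empty. Then $U$ has a clopen subset $T$ with $\partial T=Z$.
\end{lemma}

\begin{proof}
The balls $W(x)=\{y:\|y-x\|<\dist(x,Z)\}$, for $x\notin Z$, have union $K^m\setminus Z$, and any two are equal or disjoint. Let $T$ be the set of $x\in U$ at which $\dist(\cdot,\partial U)$ attains its maximum on $U\cap W(x)$. This maximum exists by (Z) and is not $0$. So for $x\in U$ the set $T\cap W(x)$ is non-empty, open in $U$ and closed in $K^m$. Hence $T$ is clopen in $U$ and $\partial T\subseteq Z$. If $z\in Z$ and $x\in U$, then $W(x)\subseteq B(z,\|x-z\|)$. Letting $x$ tend to $z$ we see that $z\in\partial T$.
\end{proof}

\begin{definition}
The \textbf{horn} over a bounded cell $N$ of dimension $e<d$ is
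\[
H(N)=\{(z,\delta_{\partial N}(z)\,y):z\in N,\ y\in\cO^{d-e}\setminus\{0\}\}.
\]
It is a piece with frontier $\ov N$.
\end{definition}

\begin{lemma}\label{le:horn}
Let $N$ be a bounded cell of dimension $e<d$.
\begin{enumerate}
\item $H(N)$ absorbs itself.
\item Suppose that $N$ is an open subset of $\partial U$ for a piece $U$. Then $N$ has an open subset $N_0$, with $\dim(N\setminus N_0)<e$, with the following property. For every non-empty open $M\subseteq N_0$ there is a clopen $T\subseteq U$ such that $T\approx H(M)$ and $M\cap\partial(U\setminus T)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=d-e$.

(1) Apply Theorem~\ref{th:cube} to two copies of $\cO^k$ glued at $0$. We get a clopen partition $\cO^k\setminus\{0\}=E_1\cup E_2$ and homeomorphisms $\theta_i:\cO^k\to E_i\cup\{0\}$ fixing $0$. The maps $(z,\delta_{\partial N}(z)y)\mapsto(z,\delta_{\partial N}(z)\theta_i(y))$ on $H(N)$ extend continuously by the identity on $\ov N$. Their images partition $H(N)$ into two clopen sets, both equivalent to $H(N)$ under $\approx$.

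(2) View $N$ as the graph of a section of a coordinate projection $\ov U\to K^e$. The set $\ov U$ is compact of pure dimension $d$. Theorem~\ref{th:cube} and Proposition~\ref{pr:trivial} give $N_0$ and a homeomorphism $\varphi$ from $N_0\times\cO^k$ onto an open subset of $\ov U$, with $\varphi(z,0)=z$.

Given $M$, let $Y=\partial U\setminus M$. This is a closed set containing $\partial M$. The set
\[
\Omega=\{(z,y)\in M\times\cO^k:\|\varphi(z,y)-z\|<\dist(z,Y)\}
\]
is open in $M\times\cO^k$ and contains $M\times\{0\}$. For $z\in M$ let $r(z)$ be the largest $r\leq1$ with $(M\cap B(z,r))\times B(0,r)\subseteq\Omega$. This function is constant on $M\cap B(z,r(z))$. So Lemma~\ref{le:select}(2) gives a continuous $\varepsilon:M\to K$ with $|\varepsilon(z)|=r(z)$. Define $h:\ov{H(M)}\to\ov U$ to be the identity on $\partial M$ and by
\[
h(z,\delta_{\partial M}(z)y)=\varphi(z,\varepsilon(z)y)\qquad(z\in M,\ y\in\cO^k).
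\]
The inequality defining $\Omega$ shows that $h$ is continuous at the points of $\partial M$. It is clearly continuous elsewhere, and it is the identity on $\ov M$.

Let $T=h(H(M))$. It misses $Y$ by the same inequality, and it misses $M$ because $\varphi$ is injective. Hence $T\subseteq U$ and $h$ is injective. So $h$ is a homeomorphism onto the compact set $T\cup\ov M$. It follows that $T$ is closed in $U$ and $T\approx H(M)$. Finally $T\cup M=\varphi(\{(z,y):z\in M,\ \|y\|\leq r(z)\})$ is open in $\ov U$. So $T$ is open in $U$, and $M$ misses the closure of $U\setminus T$.
\end{proof}

\begin{proposition}\label{pr:absorb}
A non-empty piece $U$ absorbs every piece $V$ with $\partial V\subseteq\partial U$.
\end{proposition}

\begin{proof}
We use induction on $e=\dim\partial V<d$. If $\partial V=\emptyset$ then $V$ is compact. By Theorem~\ref{th:cube} it is absorbed by any non-empty compact open subset of $U$, and $U$ has such a subset because it is locally closed.

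Otherwise let $Z=\partial V$. By Lemma~\ref{le:split} we may assume $\partial U=Z$. By Remark~\ref{re:top} there are disjoint cells $N_1,\dots,N_s$ of dimension $e$, open in $Z$, which cover $Z$ up to a set of dimension $<e$.

Apply Lemma~\ref{le:horn}(2) to $N_1$ and each of $U$ and $V$, and let $M_1$ be the intersection of the two resulting subsets of $N_1$. Then $U$ has a clopen subset $\approx H(M_1)$, so $U$ absorbs $H(M_1)$ by Lemma~\ref{le:horn}(1). Hence $U$ absorbs the clopen subset $T_1\approx H(M_1)$ of $V$. The piece $V_1=V\setminus T_1$ satisfies
\[
N_2\cup\dots\cup N_s\ \subseteq\ Z\setminus\ov{M_1}\ \subseteq\ \partial V_1\ \subseteq\ Z\setminus M_1 .
\]
So we can repeat the argument with $N_2$, $U$ and $V_1$, and so on. We obtain $V\approx T_1\oplus\dots\oplus T_s\oplus V_s$, where $U$ absorbs each $T_i$ and $\partial V_s\subseteq Z\setminus\bigcup_iM_i$. The last set has dimension $<e$, so $U$ absorbs $V_s$ by induction.
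\end{proof}

\begin{theorem}\label{th:ext}
Let $h:Z\to Z'$ be a homeomorphism between closed subsets of sets $X$ and $X'$. Suppose that $U=X\setminus Z$ and $U'=X'\setminus Z'$ are locally closed, of the same pure dimension $d\geq1$, and dense in $X$ and $X'$ respectively. Then $h$ extends to a homeomorphism $X\to X'$ if and only if
\begin{enumerate}
\item $h(\rho(X))=\rho(X')$, and
\item $X$ and $X'$ are both compact or both non-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\rho(X)\subseteq Z$ and $\rho(X')\subseteq Z'$. The conditions are necessary by Property~\ref{py:compact}, so assume that they hold.

The map equal to $\pi x$ on $\cO$ and to $1+1/x$ elsewhere embeds $K$ into $\cO$. So we may assume that $X$ and $X'$ are bounded. If $Z\neq\emptyset$, take retractions $r:X\to Z$ and $r':X'\to Z'$. Replace $X$ by $\{(x,h(r(x))):x\in X\}$ and $X'$ by $\{(h^{-1}(r'(x)),x):x\in X'\}$. We may thus assume that $X,X'\subseteq K^m$, that $Z=Z'$ and that $h$ is the identity. Now $U$ and $U'$ are pieces, and
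\[
\partial U=Z\cup\partial X,\qquad\partial U'=Z\cup\partial X',\qquad\partial Z\subseteq\partial X\cap\partial X'.
\]

\noindent
\emph{Claim. There is a continuous map $g:\partial U'\to\partial U$ that is the identity on $Z$ and satisfies $g^{-1}(Z)=Z$.}

Let $E=\partial U'\setminus\ov Z\subseteq\partial X'$, so that $\partial E=\ov E\cap\ov Z$. The points of $\partial E$ in $Z$ belong to $\rho(X')=\rho(X)$, and the others belong to $\partial Z$. Hence $\partial E\subseteq\ov{\partial X}$. If $\partial E\neq\emptyset$, the sets
\[
\partial X\cap B(x,\dist(x,\partial E))\qquad(x\in E)
\]
are therefore non-empty, and they are locally constant in $x$. Let $g$ be a continuous selection on $E$. If $\partial E=\emptyset$ and $E\neq\emptyset$, then $\partial X\neq\emptyset$ by (2), and we let $g$ be a constant map $E\to\partial X$. In all cases $g$ extends continuously by the identity on $\ov Z$. This proves the claim.

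\smallskip
By Lemma~\ref{le:select}(3), $g$ extends to a continuous map $\tilde g:\ov{U'}\to K^m$. With $\delta=\delta_{\partial U'}$ put
\[
\psi(x)=(\tilde g(x),\delta(x),\delta(x)x)\quad(x\in\ov{U'}),\qquad V=\psi(U').
\]
Then $\psi$ equals $g$ on $\partial U'$, it is injective on $X'$, and $\psi^{-1}(Z\cup V)=X'$. If $C$ is closed in $X'$, then $\psi(C)=\psi(\ov C)\cap(Z\cup V)$ and $\psi(\ov C)$ is compact. So $\psi:X'\to Z\cup V$ is a homeomorphism fixing $Z$ pointwise. In particular $V$ is a piece, and $Z\subseteq\partial V\subseteq g(\partial U')\subseteq\partial U$.

By Proposition~\ref{pr:absorb} we have $U\oplus V\approx U$. Restricting, we get a homeomorphism $Z\cup(U\oplus V)\to X$ fixing $Z$ pointwise. Thus $X$ is the union of two closed subsets with intersection $Z$, which are homeomorphic to $X$ and to $X'$ by maps fixing $Z$ pointwise. By symmetry $X'$ is such a union as well. Matching the two decompositions gives the required homeomorphism.
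\end{proof}

Theorem~\ref{B} follows by taking $Z=Z'=\emptyset$ for the first item and $X=X'=K^d$ for the second.

\section{Classifying definable sets using diagrams}\label{se:class}

For $S\subseteq X$ we write $\cl(S)=\ov S\cap X$.

\begin{definition}\label{de:diagram}
A \textbf{diagram} is a finite poset $(\Delta,<)$ with a function $d:\Delta\to\NN$, a binary relation $\ll$ and a subset $\kappa$, subject to the following axioms.
\begin{description}
\item[(D1)] If $a<b$ then $d(a)<d(b)$.
\item[(D2)] If $a\ll b$ then $a<b$, $d(a)\leq d(b)-2$ and $b\notin\kappa$.
\item[(D3)] If $a'\leq a\ll b\leq b'$ then $a'\ll b'$.
\item[(D4)] $\kappa$ is downward closed and contains every $a$ with $d(a)=0$.
\end{description}
Let $a\neq b$ and $d(b)\geq1$. We say that $a$ \textbf{merges into} $b$ if
\begin{itemize}
\item either $d(a)=d(b)$, or $a<b$ and $a\not\ll b$; and
\item for all $c\neq b$ we have $a<c\Leftrightarrow b<c$ and $a\ll c\Leftrightarrow b\ll c$.
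\end{itemize}
The diagram is \textbf{reduced} if no element merges into another.
\end{definition}

\begin{definition}
A \textbf{stratification} of $X$ is a partition into locally closed sets of pure dimension, called strata, such that strata of dimension $0$ are points, and $\cl(S)$ and $\rho(\cl(S))$ are unions of strata for every stratum $S$. Its diagram is the set of strata with $d=\dim$ and
\[
T<S\iff T\subseteq\cl(S)\setminus S,\qquad
T\ll S\iff T\subseteq\rho(\cl(S)),
\]
and with $S\in\kappa$ just if $\cl(S)$ is compact.
\end{definition}

The axioms hold by (Dim). For (D2) note that $\rho(A)=\partial(\partial A)$. For (D3) note that $\rho(A)$ is closed in $A$, and that $\rho(A)\subseteq\rho(A')$ if $A$ is closed in $A'$.

\begin{proposition}\label{pr:canon}
Every set $X$ has exactly one stratification whose diagram is reduced. We denote this diagram by $\Delta(X)$.
\end{proposition}

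\begin{proof}
We construct closed subsets $X=X_n\supseteq\dots\supseteq X_0$ with $\dim X_k\leq k$. Let $k\geq1$, and suppose that $X\setminus X_k$ has been partitioned into strata of dimension $>k$. The \emph{type} of $x\in X_k$ tells, for each of these strata $S$, whether $x\in\cl(S)$ and whether $x\in\rho(\cl(S))$. Call $x$ \emph{regular} if it has an open neighbourhood in $X_k$ that is locally closed, of pure dimension $k$ and of constant type. The non-regular points form a closed set $X_{k-1}$, which has dimension $<k$ by Remark~\ref{re:top}. The strata of dimension $k$ are the classes of regular points of equal type. The last strata are the points of $X_0$.

A stratum $S$ of dimension $k\geq1$ is open in $X_k$, and $\rho(\cl(S))\subseteq\cl(S)\setminus S\subseteq X_{k-1}$. By the choice of the later strata we have obtained a stratification.

Suppose that $T$ merges into $S$, and let $k=\dim S$. Then $T$ and $S$ have the same type in $X_k$, so $\dim T\neq k$. Hence $T<S$ and $T\not\ll S$, and $S$ is the only stratum in $X_k$ above $T$. Near a point $x\in T$ the set $X_k$ therefore coincides with $T\cup S$ and with $\cl(S)$. So $x$ is regular, contradicting $T\subseteq X_{k-1}$. Thus the diagram is reduced.

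For uniqueness, take a stratification with reduced diagram that agrees with ours in dimensions $>k$, where $k\geq1$. Its strata of dimension $k$ are open in $X_k$ and consist of regular points. They have distinct types, since otherwise two of them would merge. It remains to see that they contain all regular points.

If not, let $T$ be maximal among its strata of dimension $<k$ containing a regular point $x$. As $X_k$ has dimension $k$ near $x$, some stratum $S\subseteq X_k$ lies above $T$. Every such $S$ contains regular points with the type of $x$. So it has dimension $k$ by maximality of $T$, and it is unique. Further $x\notin\rho(X_k)$, so $T\not\ll S$. Hence $T$ merges into $S$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:iso}
Every isomorphism between the diagrams of stratifications of $X$ and $X'$ is induced by a homeomorphism $X\to X'$.
\end{proposition}

\begin{proof}
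List the strata by increasing dimension. The union of each initial segment is closed in $X$, and we define the homeomorphism $h$ on these unions one after the other. Let $S$ be the next stratum and let $S'$ correspond to it. If $S$ is a point, send it to $S'$. Otherwise $h$ already maps $\cl(S)\setminus S$ onto $\cl(S')\setminus S'$. Since $\ll$ and $\kappa$ are preserved, Theorem~\ref{th:ext} extends this restriction to a homeomorphism $\cl(S)\to\cl(S')$. We glue it to $h$.
\end{proof}

\begin{proposition}\label{pr:real}
Every diagram $\Delta$ is the diagram of a stratification of a finite union of products of the sets $\{0\}$, $\{1\}$ and $\Op$.
\end{proposition}

\begin{proof}
Add new elements to $\Delta$ as follows. For each pair $a\ll b$ add $u_{ab}$, with $a<u_{ab}<b$ and $d(u_{ab})=d(a)+1$. For each $b\notin\kappa$ add $u_b$, with $u_b<b$ and $d(u_b)=0$. By the axioms, these relations generate a poset $P$ on which $d$ is strictly increasing and which induces the given order on $\Delta$.

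By induction on $d(b)$ we define disjoint bounded sets $S_b$, for $b\in P$, of pure dimension $d(b)$ and with $\ov{S_b}=\bigcup_{a\leq b}S_a$. If $b$ is minimal, let $S_b$ be $\{1\}\times\cO^{d(b)}$ placed in new coordinates. Otherwise let
\[
S_b=\bigcup_{a<b}\ov{S_a}\times\big(\cO^{d(b)-d(a)}\setminus\{0\}\big),
\]
where each second factor is placed in its own block of new coordinates. Unused coordinates are $0$.

Let $X=\bigcup_{b\in\Delta}S_b$. For $b\in\Delta$ the frontier of $\cl(S_b)$ is the union of the $S_u$ with $u$ new and $u<b$. By (D2) and (D4) it is empty just if $b\in\kappa$. Further $\rho(\cl(S_b))$ is the union of the $S_a$ with $a\in\Delta$ and $a<u<b$ for some new $u$. This condition says that $a\leq a'\ll b'\leq b$ for some $a',b'$. By (D3) it is equivalent to $a\ll b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A homeomorphism carries a stratification to a stratification with the same diagram. So $\Delta(X)$ is an invariant by Proposition~\ref{pr:canon}. It is complete by Proposition~\ref{pr:iso}. Proposition~\ref{pr:real} gives surjectivity and the normal form.
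\end{proof}

\begin{examples}
\leavevmode
\begin{enumerate}
\item The curve $xy=0$ is homeomorphic to $K$, and two planes in $K^4$ meeting in a point form a set homeomorphic to $K^2$. Each diagram has one element.
\item The union of a plane and a line meeting it in one point has three strata, of dimensions $0$, $1$ and $2$. The first lies below the other two.
\item The set $(\cO\times\Op)\cup\{(0,0)\}$ has two strata $T\ll S$, of dimensions $0$ and $2$.
\end{enumerate}
\end{examples}

\begin{corollary}\label{co:cons}
\leavevmode
\begin{enumerate}
\item Every set of dimension $d\geq1$ is homeomorphic to a subset of $\cO^d$.
\item Semi-algebraic sets that are homeomorphic in $\cK$ are semi-algebraically homeomorphic.
\item There is an algorithm that decides whether two formulas in the language of rings define homeomorphic sets over $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may assume that the set is bounded. If it is the union of cells $N_i$, it lies in $\bigcup_i\ov{N_i}\times\cO^{d-\dim N_i}$, which is compact of pure dimension $d$.

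(2) A semi-algebraic stratification is also one in $\cK$, with the same diagram.

(3) The theory of the field $K$ is decidable \cite{PR}. So the construction in Proposition~\ref{pr:canon} is effective and computes $\Delta(X)$.
\end{proof}

\section{Defining the diagram in the ring}

Call a property of elements of $\CF(X)$ \textbf{expressible} if it is defined by a parameter-free formula in the language of rings that does not depend on $X$. By Lemma~\ref{le:select}(3) the closed subsets of $X$ are the zero sets of elements of $\CF(X)$. We represent closed sets, and in particular points, by such elements. The ring $\cO$ is definable in the field $K$ without parameters, and discrete subsets of $K$ are finite. So \cite{DT} provides the following.
\begin{description}
\item[(R1)] Inclusion of zero sets is expressible, and so is $|f(x)|\leq|g(x)|$ for a point $x$ \cite[Theorem~3.4 and Proposition~4.3]{DT}.
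\item[(R2)] One formula expresses $f(x)\in g(x)^\ZZ$ whenever $0<|g(x)|<1$ and $X$ has arbitrarily many germs at $x$ \cite[Theorem~5.5 and Remark~4.4]{DT}.
\end{description}

The condition on germs \cite[Definition~2.1]{DT} holds if, for every $k$, the set $X\setminus\{x\}$ has a clopen partition $S_1,\dots,S_k$ with $x\in\ov{S_i}$ for all $i$. Indeed the $S_i\cup\{x\}$ are then zero sets, and the characteristic functions of the $S_i$ separate them. Such partitions exist at every non-isolated point $x$. For by (Z) the set of distances $\|y-x\|$, with $y\in X\setminus\{x\}$, splits by congruences into $k$ sets that all have arbitrarily small elements.

By (R1) we can speak of the lattice of closed sets, of Boolean combinations of closed sets, and of their closures. The next lemma is essentially in \cite{Da2} and \cite[Proposition~6.3]{DT}.

\begin{lemma}\label{le:dim}
For each $k$, the property $\dim A\geq k$ of a closed set $A\subseteq X$ is expressible in terms of the lattice of closed sets.
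\end{lemma}

\begin{proof}
For $k=0$ it says $A\neq\emptyset$. We claim that $\dim A\geq k+1$ just if $A$ has a closed subset $A'$ with $\dim A'\geq k$ and $A'\subseteq\cl(A\setminus A')$. The condition is sufficient by (Dim). Conversely, take a cell in $A$ of dimension $\geq k+1$, fix one of its free coordinates at a value it takes, and let $A'$ be the closure of this slice.
\end{proof}

The lattice does not detect compactness \cite{Da2}. The ring does, although we have no predicate for the constant functions with which to state that a function is bounded.

\begin{proposition}\label{pr:defcompact}
Compactness of a closed set $A\subseteq X$ is expressible.
\end{proposition}

\begin{proof}
The isolated points of $X$ form a finite clopen set, which is definable in the lattice. Removing them from $A$, we may assume that (R2) applies at every $x\in A$.

For $a,b\in K$ write $a\preccurlyeq b$ if $|b|>1$ and $|a|\leq|b|^n$ for some $n\in\NN$. Call $b$ \emph{large} if $a\preccurlyeq b$ for all $a\in K$. Every element of $K$ is the value at $x$ of some function. So by (R1) and (R2) the following are expressible for $x\in A$: the relation ``$|g(x)|>1$ and $f(x)\in g(x)^\ZZ$'', the relation $f(x)\preccurlyeq g(x)$, and largeness of $g(x)$.

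If $A$ is compact, every $f\in\CF(X)$ is bounded on $A$. If not, some $f\in\CF(X)$ is unbounded on $A$, namely a coordinate function or $1/\delta_{\{c\}}$ with $c\in\partial A$. There are two cases, depending only on $K$.

\smallskip\noindent
\emph{Case 1. $K$ has a large element $b$.} We show that $A$ is compact just if the following holds.
\begin{quote}
For all $f,t\in\CF(X)$ such that $t(x)$ is large for every $x\in A$, there is $g\in\CF(X)$ with $g(x)\in t(x)^\ZZ$ and $|f(x)|\leq|g(x)|$ for every $x\in A$.
\end{quote}
If $A$ is compact and non-empty, then $f$ is bounded on $A$ and $|t|$ attains its minimum on $A$. So a power of $t$ will do for $g$. If $A$ is not compact, take $f$ unbounded on $A$ and $t=b$. For any $g$ as above, $g(A)\subseteq b^\ZZ$ has no interior and hence is finite. This contradicts $|f|\leq|g|$ on $A$.

\smallskip\noindent
\emph{Case 2. $K$ has no large element.} We show that $A$ is compact just if the following holds.
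\begin{quote}
For every $f\in\CF(X)$ there is $g\in\CF(X)$ such that no $x\in A$ satisfies $g(x)\preccurlyeq f(x)$.
\end{quote}
If $A$ is compact, then $|f|\leq|c|$ on $A$ for some $c$ with $|c|>1$. As $c$ is not large, we can take for $g$ a constant exceeding all its powers. If $A$ is not compact, take $f$ unbounded on $A$, and let $g$ be arbitrary. For $r>1$ in $|f(A)|$ put
\[
\mu(r)=\min\{\max(1,|g(x)|):x\in A,\ |f(x)|=r\}.
\]
By (Z) this function is piecewise linear. So there is $n\in\NN$ with $\mu(r)\leq r^n$ for all sufficiently big $r$. Hence $g(x)\preccurlyeq f(x)$ for some $x\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We check that all notions in the definition of a stratification are expressible. A non-empty Boolean combination $S$ of closed sets has pure dimension $k$ just if, for every closed $A$, the set $\cl(S\setminus A)$ is empty or of dimension $k$. This is expressible by Lemma~\ref{le:dim}. A point $x$ of a closed set $A$ is outside $\rho(A)$ just if $A=A_1\cup A_2$ with $A_1$ compact, $A_2$ closed and $x\notin A_2$. This is expressible by Proposition~\ref{pr:defcompact}. Finally $S$ is locally closed just if it is open in $\cl(S)$ and misses $\rho(\cl(S))$.

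So there is a sentence $\sigma_X$ stating that there are closed sets $A_b$, for $b\in\Delta(X)$, such that the sets $A_b\setminus\bigcup_{a<b}A_a$ form a stratification with diagram $\Delta(X)$. It holds in $\CF(X)$, so (3) implies (4). By Proposition~\ref{pr:iso}, (4) implies (1). The implications from (1) to (2) and from (2) to (3) are clear.
\end{proof}

\begin{remark}
If $X$ and $Y$ are compact, then all their closed subsets are compact and Proposition~\ref{pr:defcompact} is not needed. Hence compact sets are homeomorphic as soon as their lattices of closed sets are elementarily equivalent. For compact sets this confirms the expectation in \cite{Da2} that the theory of this lattice governs the classification. In general the ring sees more: the lattices of $\cO$ and $K$ are elementarily equivalent in the semi-algebraic case \cite{Da2}, whereas $\CF(\cO)$ and $\CF(K)$ are not.
\end{remark}

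\end{document}
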